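\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ep}{\varepsilon}
\newcommand{\df}[1]{\textit{#1}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Ls}{Ls}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Exact Conditions for Preference Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An experimenter shows a subject a sequence of menus. After each choice she fits a continuous and strictly monotone preference to the data. We give necessary and sufficient conditions for her estimates always to converge to the subject's preference. The characterization covers every separable metric space of alternatives, every objective order, and every sequence of finite menus. The earlier results of Chambers, Echenique and Lambert give sufficient conditions, for experiments that ask all comparisons within a dense set. For consumption bundles and Anscombe-Aumann acts our conditions reduce to one: the experiment must test every monotone division of the alternatives into better and worse. Price lists meet this condition. For bundles, so do comparisons at distance less than a fixed $\ep$, but comparisons at distances tending to zero never do. The set of experiments that meet the condition is complete coanalytic, so no Borel condition is equivalent to it. We also characterize the binary experiments for which convergence is uniform in the data.
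\end{abstract}
\maketitle

\section{Introduction}

An experimenter wants to know how a subject ranks the alternatives in a set $X$. She offers him one menu after another and records one choice from each. At every stage she adopts, as her estimate, some preference that explains the choices made so far. She knows only that his preference is continuous and that it increases with an objective order, such as having more of every good. Which menus must she offer, and what must be true of $X$, for her estimates to approach his preference?

\citet{CEL18}, henceforth CEL, give sufficient conditions. Their main result, Theorem~9, takes $X$ to be locally compact, the objective order to be open, and monotone preferences to be locally strict. It also takes the experiment to be exhaustive: every pair from a dense set of alternatives is eventually offered. In this paper we find the conditions that are both necessary and sufficient.

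Two examples show that exhaustiveness is not the right requirement. Let $X=\RR^2_+$. In the first, the experimenter only asks the subject to compare bundles with points on the diagonal. The pairs she uses form a nowhere dense set. Yet transitivity supplies the missing comparisons, and we shall see that her estimates converge.

In the second, she offers every pair of bundles with strictly positive rational coordinates, and the subject maximizes $x_1+x_2$. If $M_k$ is large, the first $k$ choices are explained by
\begin{equation}\label{eq:example}
u_k(x)=\min\{x_1+x_2,\;M_kx_1,\;M_kx_2\}.
\end{equation}
This function is continuous and rises when both goods increase. Every $u_k$ ranks $(1,1)$ above $(5,0)$, so these estimates do not converge to the subject's preference, although the experiment is exhaustive.\footnote{Theorems 2 and 9 of CEL therefore need a further hypothesis. Their proof applies local strictness to limits of preferences, and such limits need not be transitive. Section~\ref{sec:applications} gives a hypothesis that suffices. Theorem 1 of the published version \citep{CEL21} assumes a closed class of locally strict relations and is not affected.}

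We have three groups of results.

The first is the characterization, Theorem~\ref{thm:main}. It has three conditions. One is a weak form of local strictness. Another says that the alternatives near a point can be bounded, with little loss, by finitely many alternatives. Only the last involves the experiment. Call a set of alternatives a \df{cut} if it contains everything that dominates one of its members. The condition is that a preference which favors a cut on the menus offered must favor it everywhere. It follows that the first two conditions describe exactly the spaces on which some experiment succeeds. Anscombe-Aumann acts with bounded prizes form such a space, and lotteries with unbounded prizes do not.

The second group explains the condition on cuts. For binary menus we restate it without reference to preferences. For bundles and acts we relate it to the geometry of the experiment: what matters is whether the limits of the questions that cross a cut tie its boundary together. This settles several natural designs. It also lets us prove that the successful experiments on $\RR^n_+$ form a complete coanalytic set. Conditions such as denseness define Borel sets, so none of them can be exact.

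The third group concerns the other two convergence theorems of CEL. We characterize the binary experiments for which the set of rationalizations shrinks to a point whatever the data, and the exhaustive experiments that recover weakly monotone preferences when indifference is observed. On the open orthant, both conclusions hold exactly when the questions are dense among the pairs that dominance does not rank.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:results} states the results for bundles and acts, and Section~\ref{sec:discussion} comments on them. Section~\ref{sec:general} contains the general theorems. The proofs are in the appendices.

\subsection*{Literature Review}

The closest work is CEL and its two successors. \citet{CEL21} prove convergence for any closed class of locally strict relations and also treat noisy choices. \citet{CEL23} return to weakly monotone preferences and study the recovery of utilities. The deterministic convergence results in these papers are sufficient conditions for exhaustive experiments. For demand data, sufficient conditions are due to \citet{MC78} and \citet{FM09}. \citet{KMP20} give conditions under which finitely many choices settle given comparisons. Our sufficiency proof also proceeds by showing that each strict comparison is settled in finite time. We know of no earlier necessary and sufficient condition for convergence.

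\citet{Gorno19} asks when choices from a given family of menus identify a preference, and \citet{Kumar26} determines the menus needed to identify a subject's preference type. Identification is a different question from ours: Proposition~\ref{prop:sides} exhibits an experiment that identifies every strictly monotone preference but does not ensure convergence.

Several tools are borrowed. Local strictness comes from \citet{BS94}. The link between revealed preference chains and the set of all rationalizations, used in Lemma~\ref{lem:chain}, is familiar from \citet{Varian82} and \citet{NOQ17}. Lemma~\ref{lem:separate} is a standard separation argument in the manner of \citet{Nachbin65}. Our finiteness condition is a two-sided analog of quasicontinuity in order theory \citep{GLS83}. The reduction from rankings to cuts resembles the zero-one principle for sorting networks \citep{Knuth73}, and the use of closed transitive hulls goes back to the study of recurrence by \citet{Auslander64}.

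\section{Model}\label{sec:model}

\subsection{Definitions and notation}

The set of alternatives $X$ is a separable metrizable space with at least two points. It carries a strict partial order $\rhd$, the \df{objective order}. We do not assume that $\rhd$ is open.

\subsubsection{Preferences and dominance}
A \df{preorder} is a reflexive and transitive relation. A \df{preference} is a complete preorder that is closed in $X\times X$. Every preference has a continuous utility representation \citep{Debreu64}, which we may take to have values in $(0,1)$. A preference is \df{strictly monotone} if $x\rhd y$ implies $x\succ y$, and \df{weakly monotone} if $x\rhd y$ implies $x\succeq y$. We write $\cP$ for the set of strictly monotone preferences and, to avoid a vacuous problem, assume that $\cP\ne\varnothing$.

Let $\cU$ and $\cM$ be the sets of continuous functions that represent strictly and weakly monotone preferences, respectively. The set $\cM$ is closed under sums, finite maxima and minima, and composition with continuous nondecreasing functions. Also $\cU+\cM\subseteq\cU$.

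We say that $x$ \df{dominates} $y$, and write $x\ge y$, if $f(x)\ge f(y)$ for all $f\in\cM$. Dominance is a closed preorder that contains $\rhd$ and is contained in every weakly monotone preference. Two alternatives are \df{incomparable} if neither dominates the other. For $A\subseteq X$, let $\up A$ be the set of points that dominate some point of $A$, and $\dn A$ the set of points dominated by some point of $A$. We write $[a,b]=\up a\cap\dn b$. A \df{cut} is any set $V$ with $V=\up V$. It is \df{proper} if it is neither empty nor $X$. A relation \df{reverses} $\rhd$ if it contains some pair $(y,x)$ with $x\rhd y$.

\subsubsection{Convergence}
For a sequence of relations $\succeq_k$, the set $\Li{\succeq_k}$ consists of the pairs each of whose neighborhoods meets $\succeq_k$ for all large $k$. The set $\Ls{\succeq_k}$ is defined in the same way with ``infinitely many $k$.'' Both sets are closed. The sequence \df{converges} to $\succeq$ if both equal $\succeq$. This is closed convergence, the notion used by CEL.

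\subsubsection{The classical environments}
We give this name to the two leading examples in CEL.
\begin{enumerate}
\item \df{Bundles}: $X=\RR^n_+$ with $n\ge2$, and $\rhd$ is $\gg$, strict inequality in every coordinate.
\item \df{Acts}: $X=\Delta([0,1])^\Omega$ with $\Omega$ finite. Lotteries have the topology of weak convergence, and $\rhd$ is the strict part of state-by-state first-order stochastic dominance.
\end{enumerate}
In both cases $\ge$ is the usual order. A \df{rational point} is a bundle with rational coordinates, or an act whose lotteries have finite support, rational prizes and rational probabilities. For bundles we write $s(x)=\sum_i x_i-1$ and $S=\{x\in\RR^n_+:s(x)=0\}$.

\subsection{The model}

An \df{experiment} is a sequence $\Sigma=(B_1,B_2,\dots)$ of nonempty compact subsets of $X$, called \df{menus}. It is \df{binary} if each menu has at most two elements. It is \df{exhaustive on} a countable set $B$ if its menus are the two-element subsets of $B$.

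A \df{choice sequence} $c$ lists one element $c_i$ of each $B_i$. Let $\cP_k(c)$ be the set of preferences in $\cP$ that \df{weakly rationalize} the first $k$ choices, meaning that $c_i\succeq z$ for all $i\le k$ and $z\in B_i$. A preference \df{generates} $c$ if it belongs to $\cP_k(c)$ for all $k$.

The experiment \df{recovers} $\cP$ if, for every ${\succeq^*}\in\cP$ and every $c$ that it generates, every sequence ${\succeq_k}\in\cP_k(c)$ converges to $\succeq^*$. This is the conclusion of Theorem~9 of CEL.\footnote{CEL allow several optimal elements of a menu to be observed. Extra observations only remove rationalizations, so the property is the same.}

The experiment recovers $\cP$ \df{uniformly} if, for every $c$ such that no $\cP_k(c)$ is empty, all sequences ${\succeq_k}\in\cP_k(c)$ converge to one common relation. That relation need not be transitive. When $X$ is locally compact, the closed relations form a compact metric space \citep{Hildenbrand74}, and the property says that the diameter of $\cP_k(c)$ tends to zero. This is the conclusion of Theorem~10 of CEL. With finite menus, K\"onig's lemma makes the convergence uniform in $c$, which explains the name.

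Finally, $\Sigma$ \df{recovers under strong rationalization} if ${\succeq_k}\to{\succeq^*}$ whenever these preferences are weakly monotone and, for each $k$, the preferences $\succeq_k$ and $\succeq^*$ have the same maximizers in each of $B_1,\dots,B_k$. This is the conclusion of Theorem~11 of CEL.

\section{Results}\label{sec:results}

\subsection{Motivation}

The failure in \eqref{eq:example} occurs because the experiment ignores the axes. For nonempty $I\subseteq\{1,\dots,n\}$, let $X_I$ be the set of bundles whose positive coordinates are exactly those in $I$.

\begin{proposition}\label{prop:faces}
Let $X=\RR^n_+$. An experiment that is exhaustive on $B$ recovers $\cP$ if and only if $B\cap X_I$ is dense in $X_I$ for every nonempty $I$.
\end{proposition}

One might hope that, once the boundary is sampled, any experiment that tells preferences apart also recovers them. This is false.

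\begin{proposition}\label{prop:sides}
Let $X=\RR^n_+$, and let $\Sigma$ consist of all pairs of rational points that lie strictly on the same side of $S$. No two members of $\cP$ generate the same choice sequence, but $\Sigma$ does not recover $\cP$.
\end{proposition}

With all the data in hand, continuity joins the rankings on the two sides of $S$. With finite data, an estimate can rise steeply near $S$, where no question detects it.

\subsection{Weak rationalizations}\label{sec:weak}

A preference \df{respects} a cut $V$ if, in every menu that meets $V$, at least one of its maximizers lies in $V$. The experiment \df{tests} $V$ if every ${\succeq}\in\cP$ that respects $V$ satisfies
\[
x\succeq y\quad\text{for all }x\in V\text{ and }y\notin V.
\]

\begin{theorem}\label{thm:classical}
In either classical environment, an experiment recovers $\cP$ if and only if it tests every cut.
\end{theorem}

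The menus here are arbitrary compact sets, so budget sets are included.

For binary experiments, testing has a geometric meaning. Call $(a,b)$ a \df{crossing pair} for $V$ if $\{a,b\}$ is a menu, $a\in V$ and $b\notin V$. Let $\partial V$ be the boundary of $V$ in $X$. Let $T_V$ be the smallest closed preorder on $\partial V$ that contains every $(x,y)\in\partial V\times\partial V$ such that either $x\ge y$ or $(x,y)$ is in the closure of the set of crossing pairs.

\begin{theorem}\label{thm:frontier}
In either classical environment, let $\Sigma$ be binary and let $V$ be a proper cut. If $T_V=\partial V\times\partial V$, or if $T_V$ reverses $\rhd$, then $\Sigma$ tests $V$. The converse holds whenever $X\setminus V$ has compact closure.
\end{theorem}

The space of acts is compact, so there the converse holds for all proper cuts. For bundles, no two points of $\partial V$ are related by $\gg$, so $T_V$ never reverses $\rhd$.

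\subsection{Sparse experiments}

The \df{diagonal} is the set of bundles with equal coordinates, or the set of acts that pay the same sure prize in all states.

\begin{proposition}\label{prop:sparse}
\leavevmode
\begin{enumerate}
\item In either classical environment, the experiment that compares each rational point with each rational point of the diagonal recovers $\cP$.
\item On $\RR^n_+$, for any $\ep>0$, the experiment that consists of all pairs of rational points at distance less than $\ep$ recovers $\cP$.
\item On $\RR^n_+$, no binary experiment in which the diameter of $B_k$ tends to zero recovers $\cP$.
\end{enumerate}
\end{proposition}

The first design is the familiar price list. Between the other two lie designs whose questions become short only near some closed set. These can be made to succeed exactly when a given compact subset of $[0,1]$ is countable, which leads to the next result.

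Identify binary experiments with points of the Polish space $(X\times X)^{\mathbf N}$. A subset of a Polish space is \df{coanalytic} if its complement is the projection of a Borel set in a product with another Polish space. It is \df{complete coanalytic} if, in addition, every coanalytic subset of a zero-dimensional Polish space is its preimage under a continuous map. Such a set is not Borel.

\begin{theorem}\label{thm:complexity}
Let $X=\RR^n_+$. The set of binary experiments that recover $\cP$ is complete coanalytic.
\end{theorem}

\subsection{Uniform recovery and strong rationalization}

The other two notions of recovery leave no room for sparse designs. The statement is simplest on the open orthant.

\begin{theorem}\label{thm:dense}
Let $X=\RR^n_{++}$ with $n\ge2$, ordered by $\gg$. For a binary experiment $\Sigma$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Sigma$ recovers $\cP$ uniformly.
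\item[(b)] $\Sigma$ recovers under strong rationalization.
\item[(c)] Every nonempty open set of incomparable pairs contains a pair $(a,b)$ such that $\{a,b\}$ is a menu.
\end{enumerate}
\end{theorem}

\section{Discussion}\label{sec:discussion}

\subsection{Cuts and continuity}
Suppose the subject's utility $u$ has values in $(0,1)$ and respects $V$. If he breaks ties in favor of $V$, his choices are also explained by $u+\mathbf 1_V$. This function is usually discontinuous, so it is no threat to identification. But a member of $\cU$ can imitate it on any finite data set. To test $V$ is to ensure that $u+\mathbf 1_V$ does not contradict $u$. Recovery thus requires that strict comparisons be identified without any appeal to the continuity of the rival explanation.

\subsection{On denseness}
Exhaustiveness on a dense set, the condition in Proposition~\ref{prop:faces}, and condition (c) of Theorem~\ref{thm:dense} can each be written with countably many statements about which menus lie in which open or closed sets. Any condition of this form defines a Borel set of experiments. By Theorem~\ref{thm:complexity}, none is equivalent to recovery. Some quantifier over an uncountable family, such as our quantifier over cuts, cannot be avoided.

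\subsection{Scope}
Our results concern the class of all monotone preferences. Sufficiency passes to any subclass, such as the strictly monotone maxmin expected utility preferences, but a subclass may need fewer questions. We do not treat the nonmonotone classes covered by \citet{CEL21}. For strong rationalization we have exact conditions only in the settings of Theorems~\ref{thm:dense} and~\ref{thm:strong}.

\section{General Results}\label{sec:general}

We now let $(X,\rhd)$ be arbitrary, as in Section~\ref{sec:model}. Respecting a cut, testing a cut and crossing pairs are defined as in Section~\ref{sec:weak}.

\subsection{Weak rationalizations}

A preference is \df{locally strict up to dominance} if, whenever $x\succeq y$, either $x\ge y$ or $(x,y)$ lies in the closure of $\succ$. This is weaker than local strictness, which always demands the second alternative.

A set $B\subseteq X$ \df{brackets} $X$ if, whenever $f\in\cM$ and $f(x)>t>f(y)$, there are finite sets $F\subseteq B\cap\{f>t\}$ and $G\subseteq B\cap\{f<t\}$ such that
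\[
x\in\intr\up F\qquad\text{and}\qquad y\in\intr\dn G.
\]

The following is our main result.

\begin{theorem}\label{thm:main}
An experiment $\Sigma$ with finite menus recovers $\cP$ if and only if
\begin{enumerate}
\item[(L)] every member of $\cP$ is locally strict up to dominance,
\item[(B)] $X$ brackets itself, and
\item[(C)] $\Sigma$ tests every cut.
\end{enumerate}
For arbitrary compact menus, the three conditions remain sufficient, and \textup{(L)} and \textup{(C)} remain necessary.
\end{theorem}

\begin{corollary}\label{cor:exist}
Some experiment with finite menus recovers $\cP$ if and only if \textup{(L)} and \textup{(B)} hold. In that case some countable set brackets $X$, and every experiment that is exhaustive on such a set recovers $\cP$.
\end{corollary}

The proofs that (L) and (B) are necessary specify the subject's behavior without looking at the menus. So when either fails, it does not help to select finite menus in response to earlier answers.

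Under local compactness, (C) can be stated without mentioning preferences. Let $Q_V$ be the smallest closed preorder on $X$ that contains $\ge$ and the crossing pairs for $V$.

\begin{proposition}\label{prop:hull}
Let $X$ be locally compact and $\Sigma$ binary. Then $\Sigma$ tests a cut $V$ if and only if $Q_V$ contains $V\times(X\setminus V)$ or reverses $\rhd$.
\end{proposition}

\subsection{Uniform recovery}

Recovery allows a comparison to be deduced from a long chain of answers. Uniform recovery requires that one answer be enough.

\begin{theorem}\label{thm:uniform}
Let $X$ be locally compact. A binary experiment recovers $\cP$ uniformly if and only if \textup{(L)} and the following condition hold.
\begin{enumerate}
\item[(D)] Whenever $y\not\ge x$, and $N$ and $N'$ are neighborhoods of $x$ and $y$, there is a finite set $E\subseteq\up N\times\dn N'$ of pairs that are menus, such that
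\[
{\ge}\;\cup\bigcup_{(a,b)\in E}(\up a\times\dn b)
\]
is a neighborhood of $(x,y)$.
\end{enumerate}
\end{theorem}

\subsection{Strong rationalizations}

Theorem 11 of CEL rests on two hypotheses, the countable order property and the squeezing property. When monotone functions generate the topology, the exact requirement is bracketing.

\begin{theorem}\label{thm:strong}
Suppose that $\cM$ generates the topology of $X$. An experiment that is exhaustive on $B$ recovers under strong rationalization if and only if $B$ brackets $X$.
\end{theorem}

\subsection{Applications}\label{sec:applications}

\subsubsection{Spaces where recovery is possible}
Say that $B$ brackets $X$ \df{locally} if every neighborhood of every $x$ contains points $a,b\in B$ with $x\in\intr[a,b]$. Such a set brackets $X$. An experiment that is exhaustive on it satisfies (D), with $E$ a single pair.

\begin{proposition}\label{prop:classical}
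In both classical environments \textup{(L)} holds, the rational points bracket $X$ locally, and $\cM$ generates the topology.
\end{proposition}

Theorem~\ref{thm:classical} is therefore a special case of Theorem~\ref{thm:main}. Moreover, the exhaustive experiment on the rational points recovers $\cP$ uniformly. This includes the case of acts, which the hypotheses of Theorem~10 of CEL exclude.

Suppose next that $\rhd$ is open, as in CEL, and that every neighborhood of every $x$ contains $a$ and $b$ with $b\rhd x\rhd a$. Then (L) holds and every dense set brackets $X$ locally. With this added hypothesis, which $\RR^n_{++}$ satisfies, Theorem~9 of CEL follows from Corollary~\ref{cor:exist}.

\subsubsection{Spaces where it is not}
In each of the following spaces (B) fails, so no experiment with finite menus recovers $\cP$.

The first is the subsistence set $\{x\in\RR^2_+:x_1+x_2\ge1\}$, ordered by $\gg$. Every neighborhood of $(1/2,1/2)$ contains infinitely many minimal points, so it is not contained in $\up F$ for any finite $F$.

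The second is $\Delta(\RR_+)$, ordered by strict stochastic dominance. Every neighborhood of $\delta_0$ contains, for some $\ep>0$, all the lotteries $(1-\ep)\delta_0+\ep\delta_m$ with $m\in\mathbf N$. A single lottery dominates only finitely many of them.

The third is the positive cone of $\ell^p$ for $1\le p<\infty$, with the strict part of the coordinatewise order. The same argument applies at $0$ to the multiples $\ep e_m$ of the unit vectors.

\appendix

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:exist}}

To \df{truncate} a function $h$ is to replace it by $\min\{1,\max\{0,h\}\}$. Throughout the appendices, $u_0$ is a fixed member of $\cU$ with values in $(0,1)$.

\begin{lemma}\label{lem:separate}
Let $V$ be a cut, and let $F\subseteq V$ and $K\subseteq X\setminus V$ be compact. Some $g\in\cM$ with values in $[0,1]$ equals $1$ on $F$ and $0$ on $K$.
\end{lemma}

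\begin{proof}
If either set is empty, take a constant. For $a\in F$ and $z\in K$ we have $z\not\ge a$, so after rescaling some $h\in\cM$ has $h(a)>1$ and $h(z)<0$. Fix $a$. Since $K$ is compact, the minimum $h_a$ of finitely many such functions is negative on $K$, and $h_a(a)>1$. Since $F$ is compact, the maximum of finitely many $h_a$ exceeds $1$ on $F$. Truncate it.
\end{proof}

Given a choice sequence $c$, let $R_k$ be the smallest preorder that contains $\ge$ and the sets $\{c_i\}\times B_i$ for $i\le k$. Let $R=\bigcup_kR_k$, which is also a preorder. Every member of $\cP_k(c)$ contains $R_k$.

We use the following observation twice. Suppose $u\in\cU$ generates $c$ and $g\in\cM$ has values in $[0,1]$. Then $u+g$ represents a member of $\cP_k(c)$, provided that
\begin{equation}\label{eq:jump}
\text{for each }i\le k,\quad\text{either }g(c_i)=1\text{ or }g=0\text{ on }B_i.
\end{equation}
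Indeed, $c_i$ then maximizes both $u$ and $g$ on $B_i$.

\begin{lemma}\label{lem:chain}
Suppose $\Sigma$ recovers $\cP$ and ${\succeq^*}\in\cP$ generates $c$. If $x\succ^*y$, then $(x,y)\in\intr R_k$ for some $k$.
\end{lemma}

\begin{proof}
Otherwise there are $(x_k,y_k)\to(x,y)$ with $(x_k,y_k)\notin R_k$. The cut $V=\{z:z\mathrel{R_k}y_k\}$ contains $y_k$ and not $x_k$. For $i\le k$, either $c_i\in V$ or $B_i\cap V=\varnothing$. Lemma~\ref{lem:separate} therefore gives $g$ that satisfies \eqref{eq:jump}, with $g(y_k)=1$ and $g(x_k)=0$. Let $u$ represent $\succeq^*$ with values in $(0,1)$. Then $u+g$ represents some ${\succeq_k}\in\cP_k(c)$ with $y_k\succ_kx_k$. So $(y,x)\in\Li{\succeq_k}$, and $\succeq_k$ does not converge to $\succeq^*$.
\end{proof}

\begin{lemma}\label{lem:cuts}
Condition \textup{(C)} holds if and only if ${\succ^*}\subseteq R$ for every ${\succeq^*}\in\cP$ and every $c$ that it generates.
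\end{lemma}

\begin{proof}
Assume (C), let $x\succ^*y$, and consider the cut $V=\{z:z\mathrel Ry\}$. If $B_i$ meets $V$ then $c_i\in V$, so $\succeq^*$ respects $V$. As $y\in V$, having $x\notin V$ would give $y\succeq^*x$. Hence $x\mathrel Ry$.

Conversely, let ${\succeq^*}\in\cP$ respect a cut $V$. Choose maximizers $c_i$ so that $c_i\in V$ whenever $B_i$ meets $V$. Then $z\mathrel Rx$ and $x\in V$ imply $z\in V$. So if $x\in V$ and $y\notin V$, then $(y,x)\notin R$, and the hypothesis gives $x\succeq^*y$.
\end{proof}

\begin{lemma}\label{lem:strict}
Assume \textup{(L)}. Let ${\succeq}\in\cP$, and let $O\subseteq{\succeq}$ be open, with $y\not\ge x$ for all $(x,y)\in O$. Then $O\subseteq{\succ}$.
\end{lemma}

\begin{proof}
If $(x,y)\in O$ and $y\succeq x$, then (L) gives $(x',y')\in O$ with $y'\succ x'$. This contradicts $O\subseteq{\succeq}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
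\emph{Sufficiency.} Let $u\in\cU$ represent $\succeq^*$, let $\succeq^*$ generate $c$, and let ${\succeq_k}\in\cP_k(c)$. Suppose $x\succ^*y$. Choose $t$ with $u(x)>t>u(y)$, and take $F$ and $G$ from (B). The finite set $F\times G$ lies in $\succ^*$, so by Lemma~\ref{lem:cuts} it lies in some $R_m$. Then
\[
O=\intr\up F\times\intr\dn G
\]
is a neighborhood of $(x,y)$ contained in both $R_m$ and $\succ^*$. By Lemma~\ref{lem:strict}, $O\subseteq{\succ_k}$ for all $k\ge m$. Hence $(x,y)\in\Li{\succeq_k}$ and $(y,x)\notin\Ls{\succeq_k}$.

Since $\succeq^*$ is complete, it follows that $\Ls{\succeq_k}\subseteq{\succeq^*}$. The closed set $\Li{\succeq_k}$ contains $\succ^*$ and $\ge$, so by (L) it contains $\succeq^*$. Thus ${\succeq_k}\to{\succeq^*}$.

For the rest of the proof, assume that $\Sigma$ recovers $\cP$.

\emph{Necessity of \textup{(C)}.} This follows from Lemmas~\ref{lem:chain} and~\ref{lem:cuts}.

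\emph{Necessity of \textup{(L)}.} Suppose (L) fails at $(x,y)$ for the preference represented by $u\in\cU$, with values in $(0,1)$. Then $u(x)\ge u(y)$ and $x\not\ge y$, and there are neighborhoods $N$ of $x$ and $N'$ of $y$ with $u(x')\le u(y')$ for all $(x',y')\in N\times N'$. So $u(x)$ and $u(y)$ have a common value $\alpha$, with $u\le\alpha$ on $N$ and $u\ge\alpha$ on $N'$. Since $x\not\ge y$, some member of $\cM$ is negative at $x$ and exceeds $1$ at $y$. Let $f$ be its truncation, and shrink the neighborhoods so that $f=0$ on $N$ and $f=1$ on $N'$.

Let $c_i$ maximize $f$ among the maximizers of $u$ in $B_i$, and put
\[
V=\{u>\alpha\}\cup\{u=\alpha,\ f>0\},\qquad \phi_M=f+M(u-\alpha)\quad(M>0).
\]
If $c_i\notin V$ then $B_i\cap V=\varnothing$. Fix $k$. There is $\delta\in(0,1]$ such that, for all large $M$, we have $\phi_M(c_i)\ge\delta$ for every $i\le k$ with $c_i\in V$. Now let $i\le k$ and $c_i\notin V$. Then $u\le\alpha$ on $B_i$, and $u<\alpha$ on the compact set $B_i\cap\{f\ge\delta/2\}$. So $\phi_M\le\delta/2$ on $B_i$ for all large $M$.

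For such an $M$, let $g\in\cM$ be the truncation of $2\phi_M/\delta-1$. It satisfies \eqref{eq:jump}. Since $\phi_M\le0$ on $N$ and $\phi_M\ge1$ on $N'$, we have $g=0$ on $N$ and $g=1$ on $N'$. Thus $u+g$ represents some ${\succeq_k}\in\cP_k(c)$ that is disjoint from $N\times N'$. These neighborhoods do not depend on $k$. So $(x,y)\notin\Ls{\succeq_k}$, which contradicts recovery.

\emph{Necessity of \textup{(B)} for finite menus.} Let $f\in\cM$ and $f(x)>t>f(y)$. Put $W=\{f>t\}$. If $W\subseteq\up x$, take $F=\{x\}$. Otherwise pick $z\in W$ with $z\not\ge x$. By Lemma~\ref{lem:separate}, some $h\in\cM$ with values in $[0,1]$ has $h(x)=1$ and $h(z)=0$. Let $g$ be the truncation of $M(f-t)$, with $M$ so large that $g(x)=g(z)=1$. Then $u=2g+h+u_0$ belongs to $\cU$ and satisfies
\[
u(x)>3>u(z)>2>u(w)\quad\text{for all }w\notin W.
\]
Let $u$ generate $c$. By Lemma~\ref{lem:chain} there is $k$ such that $x'\mathrel{R_k}z$ for all $x'$ near $x$. A chain from $x'$ to $z$ either uses only dominance or has a first step that uses a menu. In both cases $x'$ dominates a point of
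\[
F=\{z\}\cup\{c_i:i\le k,\ c_i\mathrel{R_k}z\}.
\]
So $x\in\intr\up F$. Also $u\ge u(z)$ on $F$, so $F\subseteq W$.

Next put $W'=\{f<t\}$. If $W'\subseteq\dn y$, take $G=\{y\}$. Otherwise pick $z\in W'$ with $y\not\ge z$. The same construction, with the order reversed, gives $u\in\cU$ with $u(y)<u(z)<u(w)$ for all $w\notin W'$. Let $u$ generate $c$. For some $k$ we have $z\mathrel{R_k}y'$ for all $y'$ near $y$. Looking at the last step of a chain that uses a menu, we find that $y\in\intr\dn G$, where
\[
G=\{z\}\cup\bigcup\{B_i:i\le k,\ z\mathrel{R_k}c_i\}.
\]
This set is finite because the menus are. Also $u\le u(z)$ on $G$, so $G\subseteq W'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exist}]
Necessity is part of Theorem~\ref{thm:main}. Assume (L) and (B), and fix a countable base of $X$. Consider the pairs $(O,O')$ in which $O$ is a basic set and $O'$ is a finite union of basic sets. For each pair select, if possible, a finite $F\subseteq O'$ with $O\subseteq\up F$. Likewise select, if possible, a finite $G\subseteq O'$ with $O\subseteq\dn G$. Let $B$ be a countable set, with at least two points, that contains all the selected sets.

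Suppose $f\in\cM$ and $f(x)>t>f(y)$, and take $F$ from (B). There is a pair with $x\in O\subseteq\up F$ and $F\subseteq O'\subseteq\{f>t\}$. The set selected for this pair lies in $B\cap\{f>t\}$ and can replace $F$. The same holds for $G$, so $B$ brackets $X$.

Finally, let $\Sigma$ be exhaustive on any set $B$ that brackets $X$. Let $u\in\cU$ generate $c$, with $u(x)>u(y)$. Bracketing gives $a,b\in B$ with $x\ge a$, $b\ge y$ and $u(a)>u(b)$. The subject chooses $a$ from $\{a,b\}$, so $x\mathrel Ry$. By Lemma~\ref{lem:cuts}, (C) holds.
\end{proof}

\section{Proof of Proposition~\ref{prop:classical} and Theorem~\ref{thm:classical}}

Suppose $x\succeq y$ and $x\not\ge y$. Then $x$ is not a greatest element, so there are points $x'\rhd x$ arbitrarily near $x$. For bundles, add a small positive vector. For acts, mix with the best act. Each such $x'$ has $x'\succ y$, which proves (L). The topology is generated by the coordinates of a bundle, or by the moments of an act's lotteries, and these functions belong to $\cM$.

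To bracket a bundle $x$ locally, take rational points $a$ and $b$ near $x$ with $b\gg x$, with $a_i<x_i$ if $x_i>0$, and with $a_i=0$ otherwise.

For acts it is enough to treat one state. Let $p$ be a lottery with distribution function $H$, and let $\ep>0$. Let $p^-$ and $p^+$ be the lotteries whose distribution functions on $[0,1)$ are
\[
\min\{1,H(t+\ep)+\ep\}\qquad\text{and}\qquad\max\{0,H(t-\ep)-\ep\}.
\]
Both are within $\ep$ of $p$ in the L\'evy metric, and $[p^-,p^+]$ contains the open ball of radius $\ep$ about $p$. Round the prizes of $p^-$ down, and then its cumulative probabilities up, to multiples of $1/m$. This gives a rational point $a\le p^-$ within $2/m$ of $p^-$. Rounding in the opposite directions gives a rational point $b\ge p^+$ within $2/m$ of $p^+$. Take $\ep$ small and $m$ large.

This proves the proposition. In particular (L) and (B) hold, so Theorem~\ref{thm:classical} follows from Theorem~\ref{thm:main}. \qed

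\section{Proof of Proposition~\ref{prop:hull} and Theorem~\ref{thm:frontier}}

We use the following form of a theorem of \citet{Levin83}; see \citet[Theorem 1]{EO11}. If $Q$ is a closed preorder on a locally compact separable metrizable space, there are continuous functions $f_1,f_2,\dots$ with values in $[0,1]$ such that $x\mathrel Qy$ if and only if $f_j(x)\ge f_j(y)$ for all $j$. (Countably many functions suffice because the complement of $Q$ is Lindel\"of.)

\begin{proof}[Proof of Proposition~\ref{prop:hull}]
A member of $\cP$ respects $V$ if and only if it contains the crossing pairs, that is, if and only if it contains $Q_V$. If $Q_V$ reverses $\rhd$, there is no such preference. If $Q_V$ contains $V\times(X\setminus V)$, so does every such preference. In both cases $V$ is tested.

Suppose neither holds, and represent $Q_V$ by functions $f_j$ as above. Since $Q_V$ contains $\rhd$ and does not reverse it, $w=\sum_j2^{-j}f_j$ belongs to $\cU$. There are $x\in V$, $y\notin V$ and $j$ with $f_j(x)<f_j(y)$. For small $\ep>0$, the function $f_j+\ep w$ represents a member of $\cP$ that contains $Q_V$ and ranks $y$ strictly above $x$. So $V$ is not tested.
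\end{proof}

\begin{lemma}\label{lem:boundary}
In a classical environment, let $V$ be a proper cut and $D=X\setminus V$. Then $\overline V=\up\overline V$ and $\overline D=\dn\overline D$. Moreover $V\subseteq\up\partial V$ and $D\subseteq\dn\partial V$.
\end{lemma}

\begin{proof}
Both spaces are lattices with continuous operations. (For lotteries, the operations are the minimum and maximum of distribution functions.) If $x\ge y$ and $y_m\to y$ with $y_m\in V$, then $x\vee y_m\in V$ and $x\vee y_m\to x$. This proves the claim for $\overline V$, and meets give the claim for $\overline D$.

Let $x\in V$ and $y\in D$. The segment from $x\wedge y$ to $x$ meets both $D$ and $V$, so it contains a point of $\partial V$, and this point is below $x$. In the same way, the segment from $y$ to $x\vee y$ contains a point of $\partial V$ above $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frontier}]
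Write $D=X\setminus V$, $\Gamma=\partial V=\overline V\cap\overline D$ and $T=T_V$. By minimality, $T\subseteq Q_V$. If $T$ reverses $\rhd$, so does $Q_V$. If $T=\Gamma\times\Gamma$, then $V\times D\subseteq Q_V$ by Lemma~\ref{lem:boundary}. Proposition~\ref{prop:hull} now gives the first assertion.

For the converse, assume that $\overline D$ is compact. Let $C\subseteq\overline V\times\overline D$ be the closure of the set of crossing pairs. Write $x\mathrel Ly$ if $x\ge y$, or if $x\ge a$ and $b\ge y$ for some $(a,b)\in C$. Write $x\mathrel Qy$ if $x\mathrel Ly$, or if
\[
x\mathrel L\gamma\mathrel T\gamma'\mathrel Ly\quad\text{for some }\gamma,\gamma'\in\Gamma.
\]
Both relations are closed. Indeed, along a convergent sequence of pairs $(x,y)$ the intermediate points stay in compact sets, because $a\le x$ and $b,\gamma,\gamma'\in\overline D$. Both relations are unchanged when composed with $\ge$ on either side. Lemma~\ref{lem:boundary} gives two further facts.
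\begin{enumerate}
\item[(i)] If $x\mathrel Qy$ and $x\not\ge y$, then $x\in\overline V$ and $y\in\overline D$.
\item[(ii)] If $x,y\in\Gamma$ and $x\mathrel Ly$, then $x\mathrel Ty$. This is because any intermediate points $a\le x$ and $b\ge y$ lie in both $\overline V$ and $\overline D$. Consequently $Q\cap(\Gamma\times\Gamma)=T$.
\end{enumerate}

We claim that $Q$ is transitive. Let $x\mathrel Qy\mathrel Qz$. If $x\ge y$ or $y\ge z$, then $x\mathrel Qz$. Otherwise $y\in\Gamma$ by (i). By (ii) there are then $\gamma,\gamma'\in\Gamma$, possibly equal to $y$, with
\[
x\mathrel L\gamma\mathrel Ty\mathrel T\gamma'\mathrel Lz.
\]
So again $x\mathrel Qz$. Thus $Q$ is a closed preorder, and $Q_V\subseteq Q$.

Suppose $\Sigma$ tests $V$, and apply Proposition~\ref{prop:hull}. If $V\times D\subseteq Q$, then $\Gamma\times\Gamma\subseteq Q$ because $Q$ is closed, and $T=\Gamma\times\Gamma$ by (ii). Otherwise $y\mathrel Qx$ for some $x\rhd y$. As $y\not\ge x$, fact (i) gives $y\in\overline V$ and $x\in\overline D$. Since $x\ge y$, both points lie in $\Gamma$. By (ii), $T$ reverses $\rhd$.
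\end{proof}

\section{Proof of Propositions~\ref{prop:faces}, \ref{prop:sides} and~\ref{prop:sparse}}

\begin{proof}[Proof of Proposition~\ref{prop:faces}]
Suppose $B\cap X_I$ is dense in $X_I$ for each $I$. Let $f\in\cM$ and $f(x)>t>f(y)$. Then $x\ne0$, so $x\in X_I$ for some $I$. Take $a\in B\cap X_I$ near $x$ with $a_i<x_i$ for $i\in I$, and take $b\in B$ near $y$ with $b\gg y$. The sets $F=\{a\}$ and $G=\{b\}$ show that $B$ brackets $X$, and Corollary~\ref{cor:exist} applies.

Suppose instead that $B\cap X_I$ is not dense in $X_I$. There are $p\in X_I$ and $\lambda>1$ with $B\cap[p,\lambda p]=\varnothing$. Put
\[
u(z)=\min_{i\in I}z_i/p_i,\qquad V=\up p\setminus\dn(\lambda p).
\]
Then $u\in\cU$, the set $V$ is a cut, and $V\cap B=\{u\ge1\}\cap B$. So $u$ respects $V$. Choose $j$ with $I\setminus\{j\}\ne\varnothing$. For large $M$ the bundle $p+Me_j$ lies in $V$ and has utility $1$, while $\lambda p\notin V$ has utility $\lambda$. So $V$ is not tested.
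\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sides}]
The cut $\{s>0\}$ has no crossing pairs, so every preference respects it. The utility $z\mapsto z_1$ belongs to $\cU$ and ranks $e_1$ strictly above $2e_2$. Hence this cut is not tested, and $\Sigma$ does not recover $\cP$.

Let $u,v\in\cU$ generate the same choice sequence. Call a pair \df{discordant} if $u$ and $v$ rank it strictly and in opposite ways. Discordance is an open condition, and no menu is discordant. So no discordant pair lies within $\{s\ge0\}$ or within $\{s\le0\}$.

Suppose $u$ and $v$ represent different preferences. After naming them suitably, $u(x)\ge u(y)$ and $v(x)<v(y)$ for some $x$ and $y$. Raising $x$ slightly makes this pair discordant. Exchanging $(u,x)$ with $(v,y)$ if necessary, we may assume that $s(x)>0>s(y)$. The connected set $S$ contains a point below $x$ and a point above $y$. So it contains $z$ with $v(x)<v(z)<v(y)$. Neither $\{x,z\}$ nor $\{z,y\}$ is discordant, so $u(x)\le u(z)\le u(y)$. This contradicts $u(x)>u(y)$.
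\end{proof}

\begin{lemma}\label{lem:local}
Let $X=\RR^n_+$ and let $r:X\to[0,\infty)$ be continuous. Suppose that $Z=\{r=0\}$ is contained in $S$ and meets every line in a countable set. If $\Sigma$ includes every pair $\{a,b\}$ of distinct rational points with $a\notin S$ and $\|a-b\|<r(a)$, then $\Sigma$ recovers $\cP$.
\end{lemma}

\begin{proof}
Let $u\in\cU$ respect a proper cut $V$, and write $D=X\setminus V$ and $\Gamma=\partial V$. By Theorem~\ref{thm:classical} and Lemma~\ref{lem:boundary}, it suffices to show that $u$ is constant on $\Gamma$.

Suppose $y,z\in\Gamma$ and $\|y-z\|<r(y)$. Take a rational point $a\gg y$ near $y$, with $a\notin S$. Take a rational point $b$ near $z$ with $z\in\intr\up b$. Then $a\in V$ because $y\in\overline V$, and $b\in D$ because $z\in\overline D$. If $a$ and $b$ are close enough to $y$ and $z$, then $\{a,b\}$ is a menu, so $u(a)\ge u(b)$. In the limit, $u(y)\ge u(z)$. Near a point of $\Gamma\setminus Z$ this applies to both $(y,z)$ and $(z,y)$. So the restriction of $u$ to $\Gamma\setminus Z$ is locally constant, and it takes only countably many values.

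Now fix distinct $x,y\in\Gamma$, and define
\[
p(\sigma,\tau)=x\wedge y+\sigma(x-y)^++\tau(y-x)^+,\qquad(\sigma,\tau)\in[0,1]^2.
\]
The set $J=p^{-1}(\Gamma)$ is compact, and $p(J)$ contains $x$ and $y$. For $\lambda\in[-1,1]$, the map $p$ is increasing along the segment $\sigma-\tau=\lambda$. It sends the lower end below $x$ or $y$, hence into $\overline D$. It sends the upper end above $x$ or $y$, hence into $\overline V$. The preimages of $\overline D$ and $\overline V$ in this segment are thus a closed initial part and a closed final part that together cover it. So $J$ meets the segment in a nonempty connected set. The map $(\sigma,\tau)\mapsto\sigma-\tau$ therefore sends the compact set $J$ onto $[-1,1]$ with connected fibers, and it follows that $J$ is connected.

The image of $p$ lies in an affine subspace of dimension at most two on which $s$ is not constant. Its intersection with $S$ lies in a line, so $p(J)\cap Z$ is countable. Hence $u(p(J))$ is a countable connected subset of $\RR$, and $u(x)=u(y)$.
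\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
(1) Let $u\in\cU$ generate $c$, with $u(x)>u(y)$. The diagonal is connected, and every alternative lies between two of its points. So some rational point $m$ of the diagonal has $u(x)>u(m)>u(y)$. By Proposition~\ref{prop:classical} there are rational points $a\le x$ and $b\ge y$ with $u(a)>u(m)>u(b)$. The menus $\{a,m\}$ and $\{m,b\}$ give $x\mathrel Ry$. Apply Lemma~\ref{lem:cuts} and Theorem~\ref{thm:classical}.

(2) Apply Lemma~\ref{lem:local} with $r\equiv\ep$.

(3) Let $V=\{s>0\}$. Its complement is compact and $\partial V=S$. A crossing pair $(a,b)$ has $a\notin S$. So a sequence of crossing pairs that converges to a point of $S\times S$ uses infinitely many different menus, and its limit has the form $(x,x)$. Distinct points of $S$ are incomparable. Thus $T_V$ is the equality relation, and $V$ is not tested by Theorem~\ref{thm:frontier}.
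\end{proof}

\section{Proof of Theorem~\ref{thm:complexity}}

By Theorem~\ref{thm:classical} and Lemma~\ref{lem:cuts}, $\Sigma$ fails to recover $\cP$ if and only if there are $u\in\cU$, a choice sequence $c$ generated by $u$, and $x,y\in X$, such that $u(x)>u(y)$ and $(x,y)\notin R_k$ for all $k$. The continuous functions on $X$ form a Polish space under uniform convergence on compact sets. The set $\cU$ is Borel in it, since a continuous $u$ belongs to $\cU$ exactly when $u(a)>u(b)$ for all rational points $a\gg b$. The statement $(x,y)\in R_k$ is a finite Boolean combination of inequalities among $x$, $y$, the first $k$ choices and the elements of the first $k$ menus. So the experiments that fail form the projection of a Borel set, and those that recover form a coanalytic set.

Let $\mathcal K$ be the space of nonempty compact subsets of $[0,1]$ with the Hausdorff metric. By a theorem of Hurewicz, its countable members form a complete coanalytic set \citep[Theorem 27.5]{Kechris95}. It is therefore enough to construct a continuous map $K\mapsto\Sigma^K$ such that $\Sigma^K$ recovers $\cP$ if and only if $K$ is countable.

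Let $\rho(z)=\|z-e_1\|$ be the Euclidean distance to the first unit vector, and put
\[
r_K(z)=\max\{|s(z)|,\ \dist(\rho(z),K)\}.
\]
Enumerate as $(a_k,b_k)$ the ordered pairs of distinct rational points with $a_k\notin S$. The $k$th menu of $\Sigma^K$ is
\[
\{a_k,\ a_k+\theta_k(b_k-a_k)\},\qquad\text{where }\theta_k=\min\Big\{1,\frac{r_K(a_k)}{\|a_k-b_k\|}\Big\}.
\]
It depends continuously on $K$.

Suppose $K$ is countable. The zero set of $r_K$ lies in $S$ and in a countable union of spheres, so it meets each line in a countable set. By Lemma~\ref{lem:local}, $\Sigma^K$ recovers $\cP$.

Suppose $K$ is uncountable. Then it carries an atomless probability measure. Let $\varphi:\RR\to[0,1]$ be its distribution function, which is continuous. Let $V=\{s>0\}$. Every crossing pair, and hence every limit $(x,y)$ of crossing pairs, satisfies $\|x-y\|\le\max\{r_K(x),r_K(y)\}$. If also $x,y\in S$, then
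\[
|\rho(x)-\rho(y)|\le\max\{\dist(\rho(x),K),\ \dist(\rho(y),K)\}.
\]
So no point of $K$ lies strictly between $\rho(x)$ and $\rho(y)$, and $\varphi(\rho(x))=\varphi(\rho(y))$. This equation defines a closed equivalence relation on $S$. As distinct points of $S$ are incomparable, that relation contains $T_V$. But $\rho(S)\supseteq[0,1]$, so $\varphi\circ\rho$ is not constant on $S$. Hence $T_V\ne S\times S$, and $T_V$ does not reverse $\gg$. By Theorem~\ref{thm:frontier}, $V$ is not tested, so $\Sigma^K$ does not recover $\cP$. \qed

\section{Proof of Theorem~\ref{thm:uniform}}

\emph{Sufficiency.} Let ${\succeq_k},{\succeq'_k}\in\cP_k(c)$ for all $k$. It is enough to show that $\Ls{\succeq_k}\subseteq\Li{\succeq'_k}$ for any two such sequences. Suppose $(y,x)\notin\Li{\succeq'_k}$. There are open neighborhoods $N$ of $x$ and $N'$ of $y$ with $N\times N'\subseteq{\succ'_k}$ for infinitely many $k$. In particular, no point of $N'$ dominates a point of $N$.

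Take $E$ from (D). For $(a,b)\in E$ we have $a\succ'_kb$ for infinitely many $k$, so $c$ selects $a$ from $\{a,b\}$. Hence some open neighborhood $O\subseteq N\times N'$ of $(x,y)$ lies in some $R_m$. By Lemma~\ref{lem:strict}, $O\subseteq{\succ_k}$ for all $k\ge m$. So $(y,x)\notin\Ls{\succeq_k}$.

\emph{Necessity.} Uniform recovery implies recovery, because a generating preference gives a constant sequence of rationalizations. So (L) holds.

Suppose (D) fails for $x,y,N,N'$. It then fails for all smaller neighborhoods. Since $\ge$ is closed and $y\not\ge x$, we may assume that $N$ and $N'$ are compact and that $\up N\cap\dn N'=\varnothing$. By the failure of (D), there are $(x_k,y_k)\to(x,y)$ in $N\times N'$ such that $x_k\not\ge y_k$ and none of the first $k$ menus has one element in each of the sets
\[
H=\up N\cap\dn x_k\qquad\text{and}\qquad H'=\dn N'\cap\up y_k.
\]
Fix $k$ and define the cuts
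\[
V=(\up N\setminus\dn x_k)\cup\up y_k,\qquad V'=\up N\cup(\up y_k\setminus\dn N').
\]
Then $V'\setminus V=H$ and $V\setminus V'=H'$. Also $N\subseteq V'$ and $N'\cap V'=\varnothing$. Let $A=B_1\cup\dots\cup B_k\cup\{x_k,y_k\}$. By Lemma~\ref{lem:separate} there are $g,g'\in\cM$ with values in $[0,1]$ such that $g=\mathbf 1_V$ on $A$ and $g'=\mathbf 1_{V'}$ on $A\cup N\cup N'$. Put
\[
v_k=2g+g'+u_0,\qquad v'_k=g+2g'+u_0.
\]
On $A$, the integer parts of $(v_k,v'_k)$ are $(3,3)$ in $V\cap V'$, $(2,1)$ in $H'$, $(1,2)$ in $H$, and $(0,0)$ elsewhere. Their fractional parts agree. So the two functions rank each of the first $k$ menus in the same way, and they share a list $c^k$ of maximizers for these menus. However, $v_k(y_k)>v_k(x_k)$, while $v'_k>2$ on $N$ and $v'_k<2$ on $N'$.

The menus are finite, so a diagonal argument gives a choice sequence $c$ and indices $k_1<k_2<\cdots$ such that $c^{k_j}$ agrees with $c$ in its first $j$ entries. Then $v_{k_j}$ and $v'_{k_j}$ represent members $\succeq_j$ and $\succeq'_j$ of $\cP_j(c)$. The pair $(y,x)$ lies in $\Li{\succeq_j}$ and not in $\Ls{\succeq'_j}$. So the two sequences have no common limit. \qed

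\section{Proof of Theorems~\ref{thm:strong} and~\ref{thm:dense}}

Write $A_k=B_1\cup\dots\cup B_k$.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
\emph{Necessity.} Let $f\in\cM$ and $f(x)>t>f(y)$. Let $\succeq^*$ be represented by $u=(f-t)^+$, and put $F_k=A_k\cap\{f>t\}$. Suppose that $x\notin\intr\up F_k$ for all $k$, and choose $x_k\to x$ with $x_k\notin\up F_k$. Lemma~\ref{lem:separate} gives $g_k\in\cM$, with values in $[0,1]$, equal to $1$ on $F_k$ and to $0$ at $x_k$. The product $g_ku$ belongs to $\cM$, agrees with $u$ on $A_k$, and vanishes at both $x_k$ and $y$. These products represent strong rationalizations $\succeq_k$ with $(y,x)\in\Li{\succeq_k}$, although $x\succ^*y$. This contradicts recovery, so some $F_k$ serves as $F$. Reversing the order gives $G$.

\emph{Sufficiency.} Let $u\in\cM$ represent $\succeq^*$, and let $\succeq_k$ be weakly monotone strong rationalizations. If $u(x)>t>u(y)$, take $F,G\subseteq B$ from the definition of bracketing. For large $k$ we have $F\times G\subseteq{\succ_k}$, and hence $\up F\times\dn G\subseteq{\succ_k}$. Thus $\Ls{\succeq_k}\subseteq{\succeq^*}$.

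Now let $x\succeq^*y$. If $x\ge y$, then $(x,y)\in\Li{\succeq_k}$. Otherwise take $h\in\cM$ with $h(y)>h(x)$. Any neighborhood $N$ of $x$ contains a set of the form $\{z:|f_j(z)-f_j(x)|<\ep\text{ for }j\le m\}$ with $f_j\in\cM$. Put
\[
f=h+\sum_{j\le m}\big(f_j-f_j(x)\big)^+.
\]
Then $f\in\cM$ and $f(y)>f(x)$. Choose $t$ with $f(x)<t<\min\{f(y),f(x)+\ep\}$. Bracketing gives $a\in B$ with $a\ge x$ and $f(a)<t$. These inequalities imply $0\le f_j(a)-f_j(x)<\ep$ for each $j$, so $a\in N$. In the same way, any neighborhood of $y$ contains some $b\in B$ with $y\ge b$. Then $a\succeq^*b$, so $a\succeq_kb$ for large $k$. Hence $(x,y)\in\Li{\succeq_k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Here $\ge$ is the usual order and (L) holds. So (a) is equivalent to (D).

\emph{\textup{(a)} implies \textup{(c)}.} Let $x$ and $y$ be incomparable, and let $N$ and $N'$ be small order intervals that are neighborhoods of them. Since $x\not\ge y$, condition (D) gives a menu $\{a,b\}$ with $a\in\up N\cap\dn x\subseteq N$ and $b\in\dn N'\cap\up y\subseteq N'$.

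\emph{\textup{(c)} implies \textup{(a)}.} Let $y\not\ge x$. If $x\gg y$, then (D) holds with $E=\varnothing$. Otherwise $x_i>y_i$ and $x_j\le y_j$ for some $i$ and $j$. All pairs $(a,b)$ near $(x,y)$ with $x\gg a$ and $b\gg y$ are then incomparable. By (c), there are menus of this form arbitrarily near $(x,y)$, and one of them serves as $E$.

\emph{\textup{(b)} implies \textup{(c)}.} Suppose (c) fails. There are compact order intervals $N$ and $N'$ with nonempty interiors such that all pairs in $N\times N'$ are incomparable and none is a menu. Put
\[
d^+(z)=\dist\big(z,\dn(N\cup N')\big),\qquad d^-(z)=\dist\big(z,\up(N\cup N')\big).
\]
Then $d^+$ and $-d^-$ belong to $\cM$, and their common zero set is $N\cup N'$. The experiment uses only countably many alternatives. So we can choose $\lambda>0$ such that $u=d^+-\lambda d^-$ vanishes at none of them outside $N\cup N'$.

The cut $V=\{u>0\}\cup\up N'$ lies in $\{u\ge0\}$ and misses $N$. By Lemma~\ref{lem:separate}, some $g_k\in\cM$ equals $\mathbf 1_V$ on $A_k\cup N\cup N'$. On the first $k$ menus, adding $g_k$ preserves the strict comparisons made by $u$. It also preserves the ties, because a tied crossing pair would have utility zero and so would join $N'$ to $N$. Thus $u+g_k$ represents a strong rationalization. For every $k$ it ranks all of $N'$ strictly above all of $N$, whereas $u=0$ on both sets. So (b) fails.

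\emph{\textup{(c)} implies \textup{(b)}.} Let $u\in\cM$ represent $\succeq^*$, and let $\succeq_k$ be weakly monotone strong rationalizations. By an open box we mean a nonempty set of the form $\{z:p\ll z\ll q\}$. Since $n\ge2$, each point $z$ of an open box is incomparable with some point $w$ of that box, and so are all points near $z$.

Suppose $u(x)>u(y)$. We claim that some menu $\{a,b\}$ has $x\gg a$, $b\gg y$ and $u(a)>u(b)$. If $x\gg y$ does not hold, the menus found in the proof that (c) implies (a) will do. If $x\gg y$, then $u$ is not locally constant on the open box between $y$ and $x$. So it takes different values at some incomparable pair in that box, and (c) gives the menu. For large $k$, the neighborhood $\up a\times\dn b$ of $(x,y)$ lies in $\succ_k$. Therefore $\Ls{\succeq_k}\subseteq{\succeq^*}$, and $\Li{\succeq_k}$ contains the closure of $\succ^*$.

It remains to consider $x\succeq^*y$ with $(x,y)$ outside that closure. For $x'\gg x$ and $y'\ll y$ close to $x$ and $y$, the function $u$ is constant on $[x,x']\cup[y',y]$. So $(x,y)$ is a limit of pairs $(p,q)$ that differ in every coordinate and are such that $u$ equals one constant near both $p$ and $q$. It suffices to show that each such pair is in $\Li{\succeq_k}$. This is clear if $p\gg q$. If $p$ and $q$ are incomparable, it holds because (c) gives tied menus arbitrarily near $(p,q)$.

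Finally, let $q\gg p$. Then $u$ is constant on an open box $O$ that contains $p$ and $q$. Given $z\in O$, choose $w\in O$ incomparable with $z$. By (c) there are menus $\{a,w'\}$ and $\{w'',b\}$ in $O$ with $a\ll z\ll b$ and $w'\gg w\gg w''$. For large $k$,
\[
a\sim_kw'\succeq_kw''\sim_kb,
\]
so all points of the neighborhood $[a,b]$ of $z$ are indifferent under $\succeq_k$. The interiors of finitely many such neighborhoods cover the segment from $p$ to $q$. Hence $p\sim_kq$ for all large $k$.
\end{proof}

\end{document}
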